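# Contacts in homothetic packings of squares and of arbitrary planar convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dewar characterised the sizes for which $n$ axis-parallel squares can have at most $2n-2$ contacts. We extend his bound to all sizes, in terms of the rank $k$ of the linear relations among them: the optimal bound is $2n+2k-\Theta(\sqrt k)$. We also determine the maximum number of contacts among $n$ squares exactly for every $n\ge300$. Finally, we prove that the generic bound $2n-2$ holds for homothets of every planar convex body.

## 1. Introduction

A *packing* is a finite family of planar convex bodies with disjoint interiors. A *contact* is a pair of members that meet. All squares are axis-parallel, and the *radius* of a square is half its side length.

For $r\in(0,\infty)^n$, let $k(r)$ be the dimension of the span of all $\sigma\in\{-1,0,1\}^n$ that have at least four zero entries and satisfy $\sum_i\sigma_ir_i=0$.

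### Previous results

- Dewar [7, Theorem 1.1] proved that every packing of squares with radii $r$ has at most $2n-2$ contacts if and only if $k(r)=0$. Earlier, Barth et al. [1, Theorem 7] showed that any $n\ge5$ rectangles can be arranged with $2n-2$ contacts, and that some families allow no more.
- For unrestricted radii, the best upper bound I know of is $4n-8$, also from [7]. Dewar suggested that the maximum is $4n-6\sqrt n+2$. For large $n$ this is already exceeded by congruent squares, whose maximum is $\lfloor4n-\sqrt{28n-12}\rfloor$ by Brass [2].
- Connelly, Gortler and Theran [5] proved that discs with generic radii have at most $2n-3$ contacts. Dewar [6] asked for a similar result for every convex body. He proved the bound $2n-2$, for almost all radii, when the body is smooth, strictly convex and centrally symmetric.

### New results

**Theorem 1.**

(a) Every packing of $n$ squares with radii $r$ has at most
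$$2n+2k-1-\sqrt{2k+1}$$
contacts, where $k=k(r)$.

(b) For all $k\ge0$ and $n\ge k+5$, some packing with $k(r)\le k$ has at least $2n+2k-1-\lceil2\sqrt{k+1}\,\rceil$ contacts. For $k\in\{0,1,2,3,5,8\}$, the integer part of the bound in (a) is attained.

The case $k=0$ of (a) is the upper bound in Dewar's theorem. Our proof does not use his.

Let $M(n)$ be the maximum number of contacts among $n$ squares of arbitrary sizes. For $n\ge4$ put
$$m=n-4,\qquad S=\lceil2\sqrt m\,\rceil,\qquad\delta=\lfloor S^2/4\rfloor-m .$$
Call $n$ *exceptional* if $S$ is even and $\delta\in\{2,5\}$, or $S$ is odd and $\delta\in\{1,4,7\}$.

**Theorem 2.** Let $n\ge4$ and $U(n)=4n-10-\lceil2\sqrt{n-4}\,\rceil$. If $n$ is not exceptional, then $M(n)=U(n)$. If $n$ is exceptional, then $U(n)-1\le M(n)\le U(n)$, and $M(n)=U(n)-1$ when $n\ge300$.

The third theorem removes the assumptions on the shape. It also allows the bodies to have different shapes.

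**Theorem 3.** Let $K_1,\dots,K_n$ be planar convex bodies and let $1\le j\le n$. Let $R_j$ be the set of $r\in(0,\infty)^n$ for which some packing of translates of $r_1K_1,\dots,r_nK_n$, with no point in four bodies, has at least $2n-2+j$ contacts.

(a) $R_j$ has Hausdorff dimension at most $n-j$.

(b) If the $K_i$ are polygons, $R_j$ lies in finitely many linear subspaces of dimension at most $n-j$. These can be taken rational if all vertices are rational.

(c) If all $K_i$ equal one body that is not a parallelogram, then no packing has a point in four bodies.

(d) If all $K_i$ equal one triangle and $j\le n-4$, then $R_j$ has dimension exactly $n-j$.

Parallelograms are covered by Theorem 1 after an affine map, which gives the following.

**Corollary 4.** For every planar convex body $K$ and almost every $r$, every packing of translates of $r_1K,\dots,r_nK$ has at most $2n-2$ contacts. If $K$ is a polygon with rational vertices, it suffices that the $r_i$ are linearly independent over $\mathbb Q$.

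Two points remain open: the coefficient of $\sqrt k$ in Theorem 1, which we place between $\sqrt2$ and $2$, and the exact value of $M(n)$ for exceptional $n<300$.

## 2. Walls

We colour contacts as in Barth et al. [1]. A contact is *red* if the squares share a vertical segment of positive length, or if the north-east corner of one is the south-west corner of the other. Otherwise it is *blue*. A rotation through $90^\circ$ interchanges the colours.

For a red contact, the vector from the left centre to the right centre has argument in $(-45^\circ,45^\circ]$. For a blue contact, the vector from the lower centre to the upper centre has argument in $(45^\circ,135^\circ]$.

*Trim* the sides of each square as follows. The right side loses its lower endpoint, the top side its right endpoint, the left side its upper endpoint, and the bottom side its left endpoint. Trimmed right sides are pairwise disjoint, and so are trimmed left sides. A trimmed right side meets a trimmed left side exactly when the two squares have a red contact.

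The intersection graph of the $2n$ trimmed vertical sides is therefore a bipartite interval graph. Interval graphs are chordal, so it is a forest. Call its components *vertical walls*, and define *horizontal walls* likewise. If there are $v_x$ vertical and $v_y$ horizontal walls, then
$$\#\text{red}=2n-v_x,\qquad\#\text{blue}=2n-v_y.\tag{1}$$

As in Brooks, Smith, Stone and Tutte [3], form a directed multigraph $H_x$ on the vertical walls, in which each square is an edge from its left wall to its right wall. Let $D_x$ be its incidence matrix and $Z_x=\ker D_x\subseteq\mathbb R^n$ its cycle space. Define $D_y$ and $Z_y$ similarly. Since $\operatorname{rank}D_x\le v_x-1$, and likewise for $D_y$,
$$\#\text{red}\le n-1+\dim Z_x,\qquad\#\text{blue}\le n-1+\dim Z_y.\tag{2}$$
Pairing $D_x\sigma$ with the abscissas of the walls shows that $\sum\sigma_ir_i=0$ for every $\sigma\in Z_x$. The same holds for $Z_y$.

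For an oriented cycle $C$ of red contacts, define $\sigma(C)\in\{-1,0,1\}^n$. Its $i$th entry is $1$ if $C$ passes through square $i$ from left to right, and $-1$ if it passes from right to left. The entry is $0$ if $C$ avoids the square or *turns* there, meaning that it enters and leaves by the same side. The number of turns of $C$ is even and positive.

**Lemma 5.** The vectors $\sigma(C)$, for chordless cycles $C$ of the red contact graph, span $Z_x$. The analogous statement holds for blue cycles and $Z_y$.

*Proof.* Add to the forest above one edge joining the two vertical sides of each square. Contracting the walls gives $H_x$, while contracting the added edges gives the red contact graph. Contracting a forest preserves the cycle space, so $C\mapsto\sigma(C)$ extends to an isomorphism of cycle spaces. Chordless cycles span the cycle space of any graph. ∎

## 3. Proof of Theorem 1(a)

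The main step limits how much $Z_x$ and $Z_y$ can overlap.

**Lemma 6.** Put $t=\dim(Z_x\cap Z_y)$, $a=\dim Z_x-t$ and $b=\dim Z_y-t$. Then $t\le2ab$.

*Proof.* Draw $H_x$ by representing each square by its horizontal midline. Represent each vertical wall by its *spine*, the segment joining the lowest and highest midpoints of its sides. The spines are disjoint and the drawing has no crossings.

For a bounded face $F$, define $\partial F\in\mathbb R^n$ as follows. Its $i$th entry is $1$ if $F$ borders the $i$th midline from above only, $-1$ if from below only, and $0$ otherwise. As for every plane graph, these vectors form a basis of the cycle space. So there are $a+t$ bounded faces. We write $\sigma\in Z_x$ as $\sum_F f_F\,\partial F$, and give the unbounded face coefficient $0$.

Order the horizontal walls by height and the vertical walls by abscissa, breaking ties arbitrarily. For $\sigma\ne0$, consider the walls containing a side of a square in the support of $\sigma$. Let $\operatorname{bot}\sigma$ be the first horizontal one, and let $\operatorname{left}\sigma$ and $\operatorname{right}\sigma$ be the first and last vertical ones. Write $\operatorname{bot}F$ for $\operatorname{bot}\partial F$, and so on.

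A generic vertical line meets $F$ exactly when it crosses a midline in the support of $\partial F$. So the projection of $F$ to the $x$-axis is the open interval between $\operatorname{left}F$ and $\operatorname{right}F$. Following such a line down to where it last leaves $F$ also gives:

$(*)$ If $F$ contains a point vertically below an interior point of the midline of a square $Q$, then $\operatorname{bot}F$ is strictly lower than the bottom of $Q$.

**Step 1: $\operatorname{bot}$ takes at most $a$ values on $Z_x\setminus\{0\}$.**

By $(*)$, every square in the support of $\partial F$ with a side in $\operatorname{bot}F$ has entry $+1$. So the first nonzero coordinate of $D_y\partial F$ is at $\operatorname{bot}F$. Since $D_y$ has rank $a$ on $Z_x$, at most $a$ walls occur as $\operatorname{bot}F$.

Given $\sigma\neq0$ in $Z_x$, choose $F$ with $f_F\ne0$ and $\operatorname{bot}F$ minimal. Choose a square $Q$ in the support of $\partial F$ with a side in $\operatorname{bot}F$. By $(*)$, the face below the midline of $Q$ has coefficient $0$. Thus $\sigma_Q=f_F\ne0$, and $\operatorname{bot}\sigma=\operatorname{bot}F$. This proves Step 1.

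By rotating the picture, $\operatorname{left}$ and $\operatorname{right}$ each take at most $b$ values on $Z_y\setminus\{0\}$. Call these sets of values $\mathcal L$ and $\mathcal R$. If $b=0$, then $Z_y=0$ and we are done. Assume $b\ge1$.

**Step 2: all but at most $2a$ bounded faces have $\operatorname{left}F\in\mathcal L$ and $\operatorname{right}F\in\mathcal R$.**

Let $0\ne\sigma\in Z_x$ and $W=\min\{\operatorname{left}F:f_F\ne0\}$. List from bottom to top the faces $F_0,\dots,F_\nu$ separated by the midlines that leave $W$ to the right. One of them has nonzero coefficient. The face $F_0$ passes under the spine of $W$ and extends strictly to its left, so $f_{F_0}=0$. Hence two consecutive coefficients differ, and $\operatorname{left}\sigma=W$.

It follows that the span of the vectors $\partial F$ with $\operatorname{left}F\notin\mathcal L$ meets $Z_y$ only in $0$. There are therefore at most $a$ such faces. The same argument applies on the right.

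**Step 3.** Regard each face as in Step 2 as an edge from $\operatorname{left}F$ to $\operatorname{right}F$ in a bipartite multigraph on the disjoint union $\mathcal L\sqcup\mathcal R$. We claim that the faces with any given value of $\operatorname{bot}$ form a forest.

Suppose they contain a cycle. Let $F$ be a face on it with shortest projection $(\alpha,\beta)$. Let $F'$ and $F''$ be its neighbours on the cycle, sharing its left and right wall respectively. Both of their projections contain $(\alpha,\beta)$.

Any arc in $F'$ or $F''$ that crosses the strip $\alpha<x<\beta$ passes above $F$. Otherwise it would pass below $F$, and $(*)$, applied to a lowest square of $\partial F$, would give that face a lower value of $\operatorname{bot}$. Neither face has the same projection as $F$, since then arcs in each would pass above the other. So $F'$ extends beyond $\beta$, $F''$ extends beyond $\alpha$, and $F'\ne F''$.

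Choose an arc across the strip in $F'$, from the spine of $\operatorname{left}F$ to a point of $F'$ on the line $x=\beta$. Choose another in $F''$, from the spine of $\operatorname{right}F$ to a point of $F''$ on $x=\alpha$.

On $x=\alpha$, the second arc ends off the spine of $\operatorname{left}F$ and above a point where $F$ borders that spine. It therefore ends above the whole spine, and so above the first arc. Symmetrically, on $x=\beta$ the first arc is above the second. The arcs must cross, which is impossible because $F'\ne F''$.

Each forest has at most $2b-1$ edges. By Steps 1 and 2, $(a+t)-2a\le a(2b-1)$, that is, $t\le2ab$. ∎

*Proof of Theorem 1(a).* The bound increases with $k$, and deleting a square does not increase $k(r)$. The case $n=1$ is trivial, so by induction we may assume that every square has at least three contacts.

*Case 1: $\sigma(C)$ has at least four zeros for every chordless red or blue cycle $C$.*

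By Lemma 5, $\kappa:=\dim(Z_x+Z_y)=a+b+t$ is at most $k$. Lemma 6 gives
$$2\kappa+1\le2(a+b)+4ab+1\le(a+b+1)^2 .$$
By (2), the number of contacts is at most
$$2n-2+2\kappa-(a+b)\le2n+2\kappa-1-\sqrt{2\kappa+1},$$
as required.

*Case 2: for some chordless cycle $C$, say red, $\sigma(C)$ has at most three zeros.*

Then $C$ has exactly two turns and omits at most one square. So $C$ consists of two left-to-right paths from a square $L$ to a square $R$. Its other squares lie in the strip $\alpha\le x\le\beta$ between $L$ and $R$, where $\alpha<\beta$. Among these squares, only the first of each path meets $x=\alpha$, and only the last meets $x=\beta$.

Thus $L$ and $R$ each touch exactly two squares of $C$. There must be an omitted square $X$, and it touches both. The projection of $X$ contains $[\alpha,\beta]$, so $X$ has no red contact with a square in the strip.

Delete $L$ and $R$. This removes six contacts and leaves exactly $n-5$ red contacts. Every remaining blue cycle has at least two turns and avoids $L$ and $R$, so it gives a relation with at least four zeros. By Lemma 5 and (2), at most $n-3+k$ blue contacts remain. The total is at most
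$$6+(n-5)+(n-3+k)=2n-2+k .$$
This is within the bound, since $\sqrt{2k+1}\le k+1$. ∎

## 4. Proofs of Theorems 2 and 1(b)

### 4.1 The upper bound $M(n)\le U(n)$

A side is *free* if it forms a wall by itself. The other walls are *nontrivial*. A square is *outer* if it has a free side, and *inner* otherwise. Let there be $s$ free sides, $o$ outer squares and $w$ nontrivial walls. By (1) there are $4n-w-s$ contacts, so we must show that $w+s\ge S+10$.

The square whose centre $(x,y)$ maximises $(x+y,y)$ lexicographically has free right and top sides. By rotation, we obtain such a square for each of the four pairs of adjacent sides. No square is chosen four times, since then $x+y$ and $x-y$ would be constant on the centres. A square chosen $i$ times, with $1\le i\le3$, has at least $i+1$ free sides. Hence
$$s\ge o+4 .$$

*Suppose there is an inner square.* Walk from it to the right through red contacts until a free right side is reached. Do the same upwards, to the left and downwards, using the appropriate colours. The displacements of the centres lie in the four disjoint convex cones obtained by rotating $(-45^\circ,45^\circ]$. So the walks end at distinct squares, and $j:=o-4\ge0$.

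Let there be $p+1$ nontrivial vertical walls and $q+1$ nontrivial horizontal walls, so $p,q\ge1$. An inner square is determined by its south-west corner, which has at most $p$ possible abscissas and $q$ possible ordinates. Therefore
$$m\le pq+j\le(p+j)q,\qquad\text{and so}\qquad w+s\ge p+q+j+10\ge S+10.\tag{3}$$

*Suppose there is no inner square.* If $w\ge3$, then $w+s\ge n+7=m+11\ge S+10$. If $w\le2$, then either one colour is absent, or each colour has a single nontrivial wall, which has at most $n$ sides. In both cases there are at most $2n-2$ contacts. This is at most $U(n)$, because $S\le2m$.

### 4.2 Constructions

Four squares sharing a corner give $M(4)=6=U(4)$. Let $m\ge1$, so that $0\le\delta<\lfloor S/2\rfloor$.

Take $(p,q)=(\lceil S/2\rceil,\lfloor S/2\rfloor)$ or $(\lceil S/2\rceil+1,\lfloor S/2\rfloor-1)$, and put $d=pq-m$. The first choice gives $d=\delta$. The second gives $d=\delta-1$ for even $S$ and $d=\delta-2$ for odd $S$. In each case $d<q\le p$.

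The only positive integers that are not sums of 3s and 8s are $1,2,4,5,7,10,13$. So if $n$ is not exceptional, one of the two choices gives $d=8g+3h$ with integers $g,h\ge0$.

Along the bottom of $[0,p]\times[0,q]$, starting from the left, place $g$ squares of side $3$ followed by $h$ squares of side $2$. They fit because $3g+2h\le d<q$. Fill the rest with unit squares. This uses $pq-d=m$ squares. Surround the rectangle with the four squares
$$[0,\Lambda_1]\times[q,q+\Lambda_1],\qquad[p,p+\Lambda_2]\times[q-\Lambda_2,q],$$
$$[p-\Lambda_3,p]\times[-\Lambda_3,0],\qquad[-\Lambda_4,0]\times[0,\Lambda_4],$$
where the $\Lambda_i\in(S,S+1)$ are arbitrary.

Each of the $p+q+2$ integer grid lines of the rectangle carries just one wall. On a boundary line, one side of a large square overlaps all the other sides. On an interior line, the sides tile a single segment twice, once from each side of the line. Any two consecutive sides of one tiling then meet a common trimmed side of the other.

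Only eight sides lie on none of these lines. So there are at most $S+10$ walls, and at least $U(n)$ contacts.

If $n$ is exceptional, then $n+1$ is not. It has the same $S$, and its construction has $q\ge2$. Delete the top right unit square, which has at most five contacts. At least $U(n+1)-5=U(n)-1$ contacts remain.

*Proof of Theorem 1(b).* Use these constructions with $m=k+1$, and note that $U(k+5)=2(k+5)+2k-S$. Place $n-k-5$ further very small squares in a row on top of the left large square, starting against the upper large square. Each adds two contacts.

Choose their side lengths and the $\Lambda_i$ so that, together with $1$, they are linearly independent over $\mathbb Q$. Every integer relation is then supported on the $k+1$ squares in the rectangle, so $k(r)\le k$.

The packing has at least $2n+2k-S-1$ contacts, and at least $2n+2k-S$ if $k+5$ is not exceptional. The latter applies for $k\in\{0,1,2,3,5,8\}$, where it equals the integer part of the bound in (a). ∎

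### 4.3 Exceptional $n\ge300$

Here $S\ge35$ and $\delta\le7$. Suppose a packing has $U(n)$ contacts. The estimates for packings without inner squares are now strict, so (3) applies and $p+q+j=S$. If $j\ge1$, then
$$m\le(p+j-1)q+1\le\lfloor(S-1)^2/4\rfloor+1=\lfloor S^2/4\rfloor-\lfloor S/2\rfloor+1<m,$$
which is absurd. So there are exactly four outer squares and $m$ inner squares.

Write $\min(p,q)=\lfloor S/2\rfloor-i$. Then $d=pq-m\ge0$ equals $\delta-i^2$ for even $S$, and $\delta-i(i+1)$ for odd $S$. Hence
$$d\in\{1,2,4,5,7\},\qquad p,q\ge15 .$$
The nontrivial walls lie on distinct lines, since otherwise $m\le pq-15$. These lines form a grid of $p\times q$ cells, and each inner square is a union of cells.

Exactly $d$ cells are not the south-west cell of an inner square. So all but at most $2d\le14$ cells are themselves inner squares. Each such cell makes its column width equal to its row height. The graph $K_{p,q}$ stays connected when 14 edges are deleted, so all these widths and heights are equal. Normalise the grid to be $[0,p]\times[0,q]$ with unit cells.

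Some row and some column consist entirely of unit inner squares. Start at their common square and walk along them in each direction, taking one further step beyond the grid. By the cone argument of §4.1, this finds four distinct outer squares. They lie in $x\ge p$, $y\ge q$, $x\le0$ and $y\le0$ respectively. So every cell is either covered by an inner square or empty.

Since $d\le7$, the non-unit inner squares have side $2$, and there are at most two of them. Call them *blocks*. Then $d$ is the number of empty cells plus three times the number of blocks. As $3\nmid d$, there is an empty cell.

*No empty cell shares a side with a unit inner square.* By rotation, suppose such a square $Q$ lies immediately to the left of an empty cell. The right side of $Q$ is not free, so its north-east corner $z$ is the south-west corner of a square $Q'$. This square is inner or is the upper outer square. Either way, its bottom side is not free.

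The top of $Q$ and the bottom of $Q'$ are collinear, so they belong to the same wall. Since that wall is connected, one of its trimmed sides contains both $z$ and points immediately to the right of $z$. This cannot be a top side, because the cell below is empty. It cannot be a bottom side either: it would overlap the trimmed bottom side of $Q'$, which omits $z$. This proves the claim.

No row or column is entirely empty, so the row and the column of an empty cell each meet a block. These blocks differ, since a block meeting both would contain the cell. Thus $d=7$ and exactly one cell is empty. Its side-neighbours in the grid lie in distinct blocks, so it is a corner cell. But then both blocks contain the diagonally adjacent cell, a contradiction. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

As in [5, 6], we show that the linearised contact equations are independent when the radii are treated as variables. The sign-change argument used there relies on smoothness and strict convexity. We use instead a lifting and a maximum principle, in the spirit of the Maxwell lifting arguments in [4, 8].

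Assume $0\in\operatorname{int}K_i$, and let $h_i$ be the support function of $K_i$. Consider a packing $B_i=p_i+r_iK_i$ with contact set $E$ and no point in four bodies. Write $\xi=(p,r)$. For $e=\{i,j\}\in E$ with $i<j$, and a unit vector $u$, define the linear functional
$$\ell_{e,u}(p',r')=\langle p'_j-p'_i,u\rangle-r'_ih_i(u)-r'_jh_j(-u).$$
Since $B_i$ and $B_j$ meet, $\ell_{e,u}(\xi)\le0$. Equality holds exactly when $u$ is the normal, pointing towards $B_j$, of a line separating them.

### 5.1 Independence of the contact equations

We first choose a separating line $L_e$ for each contact.

At a *triple point* $x$, one lying in three bodies, the three tangent cones have disjoint interiors and angles at most $\pi$. Enlarge them as much as possible subject to these two conditions. They then fill the plane. Indeed, the two cones beside a remaining gap would both have angle $\pi$, leaving no room for the third.

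For each of the three contacts $e$ at $x$, let $\rho_e$ be the ray common to the two corresponding enlarged cones, and let $L_e$ be its line. These choices are consistent. If $B_i\cap B_j$ contains more than one point, the separating line is unique, and any triple point on $B_i\cap B_j$ is an endpoint of that segment.

For all other contacts choose $L_e$ arbitrarily. Let $u_e$ be the corresponding normal and put $\ell_e=\ell_{e,u_e}$.

**Lemma 7.** The functionals $\ell_e$, $e\in E$, are linearly independent.

*Proof.* Suppose $\sum\omega_e\ell_e=0$. For $e=\{i,j\}$ with $i<j$, put $u_{ij}=u_e=-u_{ji}$. For both orders of the pair, define the affine function
$$\lambda_{ij}(y)=\omega_e\big(\langle y-p_i,u_{ij}\rangle-r_ih_i(u_{ij})\big).$$
It vanishes on $L_e$, and $\lambda_{ji}=-\lambda_{ij}$. Write $\lambda_e$ for either of the two. Comparing the coefficients of $p'_i$ and $r'_i$ in the dependence gives $\sum_j\lambda_{ij}\equiv0$ for each $i$. So $\lambda$ is a circulation on the contact graph with values in the space of affine functions.

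**The lifting.** Let $\Omega$ be the complement of the union of the interiors of the bodies. Let $z_e$ be the midpoint of $B_i\cap B_j$, which is a segment or a point. Draw $e$ as the broken line $\gamma_e=p_iz_ep_j$. It meets $\Omega$ only at $z_e$.

Write $\lambda$ as a combination of cycles with affine functions as coefficients, and take the same combination of their winding numbers. This assigns an affine function $\Phi_y$ to each point $y$ off the drawing. The assignment is locally constant, is zero far away, and jumps by $\pm\lambda_e$ across $\gamma_e$. Jumps add where paths overlap.

Fix $x\in\Omega$ and a sufficiently small disc about $x$. Each $\gamma_e$ with $z_e=x$ cuts the disc into two pieces. Let $P_e$ be one of them. If $x$ is a triple point, take the piece meeting $\rho_e$; it misses the other two rays. Then there is an affine function $A_x$ such that
$$\Phi_y=A_x+\sum_{e:\,z_e=x}\pm\mathbf 1_{P_e}(y)\,\lambda_e\tag{4}$$
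for $y$ in the disc and off the drawing.

Define $\varphi:\Omega\to\mathbb R$ by $\varphi(x)=A_x(x)$, so that $\varphi(y)=\Phi_y(y)$ off the drawing. Since $\lambda_e(z_e)=0$, formula (4) shows that $\varphi$ is continuous. It has compact support.

**The maximum principle.** For each $x\in\Omega$, define a set $Y_x\subseteq\Omega$ as follows.

- If $x$ lies in no body, take any short segment centred at $x$.
- If $x$ lies in exactly one body, take such a segment on a supporting line.
- If $x$ lies in exactly two bodies, take such a segment on their line $L_e$.
- If $x$ is a triple point, take short initial segments of the three rays.

On $Y_x$, each term $\mathbf 1_{P_e}(y)\lambda_e(y)$ from (4) vanishes, so $\varphi=A_x$ there. Also, $x$ is a convex combination of points of $Y_x\setminus\{x\}$. At a triple point this holds because all three angles are at most $\pi$.

Suppose $\varphi$ has a positive maximum, and let $x$ be a maximiser of largest Euclidean norm. Since $\varphi$ is affine on $Y_x$, the point $x$ is a convex combination of other maximisers. One of them has larger norm, a contradiction. The same applies to $-\varphi$, so $\varphi\equiv0$.

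**Recovering $\omega$.** If $y\in\Omega$ lies in at most one body, then $\Omega$ contains a half-disc at $y$, so $\Phi_y\equiv0$. If $x$ is a triple point, then $A_x\equiv0$, because $A_x$ vanishes on the non-collinear set $Y_x$.

Fix $e=\{i,j\}$, and suppose first that $B_i\cap B_j=\{x\}$. If $x$ is not a triple point, the other points of $L_e$ near $x$ lie in at most one body. So $\Phi$ vanishes on both sides of $\gamma_e$, and $\lambda_e\equiv0$. If $x$ is a triple point, the points $y\ne x$ of $\rho_e$ near $x$ lie in at most one body. Then (4) reads $0=\pm\lambda_e$.

Now suppose $B_i\cap B_j$ is a proper segment. Then $\Phi$ is constant on each of its two open halves. Consider the half ending at an endpoint $x$. If $x$ is a triple point, this half runs along $\rho_e$, and since $z_e\ne x$, formula (4) gives $\Phi=A_x=0$ there. Otherwise $\Phi$ is constant near $x$ and vanishes at the points of $L_e$ just beyond $x$. So $\Phi$ vanishes on both halves, and again $\lambda_e\equiv0$.

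Hence $\omega_e=0$ for every $e$. ∎

### 5.2 Proof of (a) and (b)

A *corner* of a convex body is a boundary point with more than one supporting line. Each $K_i$ has at most countably many corners. If the line separating touching bodies $B_i,B_j$ is not unique, then
$$p_i+r_ic=p_j+r_jc'\tag{5}$$
for corners $c$ of $K_i$ and $c'$ of $K_j$.

The *type* of a packing records its contact graph, the contacts whose separating line is not unique, and their corners $c,c'$. There are at most countably many types. Let $Z$ be the set of packings of one type with $p_1=0$ and no point in four bodies.

Fix $\xi\in Z$ and its functionals $\ell_e$. We claim that
$$\ell_e(\xi'-\xi)=o(|\xi'-\xi|)\qquad\text{as }\xi'\to\xi\text{ in }Z.\tag{6}$$
For a contact of the form (5), we have $h_i(u_e)=\langle c,u_e\rangle$ and $h_j(-u_e)=-\langle c',u_e\rangle$. So $\ell_e$ vanishes on $Z$.

For any other contact, let $u'$ be the separating normal at $\xi'$. By compactness and uniqueness, $u'\to u_e$. Moreover,
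$$\ell_{e,u_e}(\xi'-\xi)\le0\le\ell_{e,u'}(\xi'-\xi),$$
and the two outer terms differ by $o(|\xi'-\xi|)$. This proves (6).

The $\ell_e$ are invariant under translations of the packing, so by Lemma 7 they remain independent on $\{p_1=0\}$. Their common kernel $N$ in that space has dimension $d=3n-2-|E|$. Choose a projection $\pi$ onto $d$ of the coordinates that is injective on $N$. By (6), there is a positive integer $\mu$ such that
$$|\xi'-\xi|\le\mu\,|\pi(\xi'-\xi)|\qquad\text{whenever }\xi'\in Z\text{ and }|\xi'-\xi|<1/\mu .$$
Partition $Z$ according to $(\pi,\mu)$, and then into countably many pieces of diameter less than $1/\mu$. Each piece is a Lipschitz image of a subset of $\mathbb R^d$.

So $Z$ and its projection to the radii have Hausdorff dimension at most $d$. If $|E|\ge2n-2+j$, then $d\le n-j$. Taking the union over types proves (a).

For polygons, a unique separating line contains a side of one of the two bodies. Consider the linear system consisting of $p_1=0$, the equations (5), and $\ell_e=0$ for the remaining contacts. Its solution space contains $\xi$ and lies in $N$. Only finitely many such systems occur. If the vertices are rational, so are the systems, after rescaling the normals. Projecting to the radii proves (b).

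### 5.3 Proof of (c) and (d)

Suppose four homothets of $K$ in a packing share a point. Then $K$ has four boundary points whose tangent cones, translated to a common apex, have disjoint interiors. The points are therefore distinct, and the angles of the cones satisfy $\sum\theta_i\le2\pi$. Their normal cones also have disjoint interiors, so $\sum(\pi-\theta_i)\le2\pi$.

Equality must hold in both inequalities. The normal cones thus cover the plane, so $K$ is the convex hull of the four points. The tangent cones tile the plane, so their boundary rays have only four directions. These include both directions along every side of $K$. Hence $K$ is a parallelogram, proving (c).

For (d), take $K=\{x,y\ge0,\ x+y\le1\}$. For $0<\varepsilon<\min(r_1,r_2,r_3)$, the three triangles
$$(-\varepsilon,0)+r_1K,\qquad(0,-r_2)+r_2K,\qquad(-r_3,-\varepsilon)+r_3K$$
touch pairwise and enclose the hole $-\varepsilon K$. The medial triangle of such a hole is a positive homothet of $K$. Inserting it adds three contacts and leaves three holes of the same shape.

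Make $j+1$ such insertions. Then insert $n-4-j$ further triangles, of arbitrary sufficiently small sizes, successively near a corner of a hole so that each touches two sides of the hole. The number of contacts is at least
$$3+3(j+1)+2(n-4-j)=2n-2+j .$$
The first four radii and the last $n-4-j$ vary freely in an open set. So $R_j$ has dimension at least $n-j$, and (a) gives equality. ∎
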